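\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\smot}{\text{-}\mathrm{smot}}
\newcommand{\Lrep}{\mathcal L}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
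\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}

\title{The stable motivic trivial fibre decomposition by d\'evissage.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42}
\keywords{framed correspondences, trivial fibre topology, stable motivic localisation}

\begin{document}

\begin{abstract}
Druzhinin showed that for spectra with framed transfers over a suitable base, such as $\Spec\mathbb Z$, the stable motivic localisation is the stable $\tf$-motivic localisation followed by one Nisnevich sheafification. We give a short proof in the same generality. A noetherian induction on the base reduces the theorem to presheaves of abelian groups on the fibres, and no localisation theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a field, the theory of framed motives of Garkusha and Panin \cite{GP1,GP2}, based on Voevodsky's notes \cite{Voe}, separates the two ingredients of the motivic localisation. A spectrum with framed transfers can first be made $\A^1$-invariant and stable, and a Nisnevich sheafification at the end preserves both properties. Over a base of positive dimension this fails. Druzhinin, Kolderup and {\O}stv{\ae}r \cite{DKO} found the correction: the first step must also impose descent for the trivial fibre topology, or $\tf$-topology.

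\subsection{The decomposition theorem.}
The aim of this article is a short proof of the main theorem of \cite{D1}.

\begin{theorem}[{\cite[Theorem 1]{D1}}]\label{th:main}
Let $S$ be a noetherian separated scheme of finite Krull dimension satisfying conditions \textup{(1)} and \textup{(2)} of \S\ref{sect:conditions}. Let $\calF$ be a bi-spectrum or a $T$-spectrum of radditive quasi-stable framed presheaves over $S$. Then the canonical morphism
\[
\Lrep_\nis\Lrep_{\tf\smot}(\calF)\longrightarrow\Lrep_{\nis\smot}(\calF)
\]
is a level-wise scheme-wise equivalence. Here $\Lrep_{\tau\smot}$ is the stable motivic localisation for the topology $\tau$, and $\Lrep_\nis$ is applied level-wise.
\end{theorem}

\subsection{$\infty$-categories and $\infty$-loop spaces.}
Let $\Corr^\fr(S)$ be the $\infty$-category of tangentially framed correspondences \cite{EHKSY}, with representable presheaves $h^\fr(Y)$. Let $\SH^\fr_{\A^1,\tau}(S)$ consist of the $\Omega$-bi-spectra of radditive $\A^1$-invariant $\tau$-local presheaves on it. As in \cite{D1}, the theorem has the following consequences.

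\begin{corollary}\label{cor:cat}
For $S$ as above, the left adjoint of $\SH(S)\simeq\SH^\fr_{\A^1,\nis}(S)\hookrightarrow\SH^\fr_{\A^1,\tf}(S)$ is the level-wise Nisnevich localisation. In particular, it preserves the groups $\pi_{*,*}(-)(U)$ for essentially smooth henselian local $U$.
\end{corollary}

\begin{corollary}\label{cor:loops}
For $S$ as above and $Y\in\Sm_S$,
\[
\Omega^\infty_{\PP^1}\Sigma^\infty_{\PP^1}Y_+\simeq
\Lrep_\nis\varinjlim_l\Omega^\infty_{S^1}\Omega^l_{\Gm}\Lrep_{\A^1,\tf}\bigl(h^\fr(Y_+\wedge\Gm^{\wedge l})^{\mathrm{gp}}\bigr),
\]
where the group completion is viewed as a presheaf of spectra.
\end{corollary}

\subsection{Hypotheses on the base.}\label{sect:conditions}
These are the hypotheses of \cite[\S1.6]{D1}. For every $s\in S$ and every $\A^1$-invariant radditive quasi-stable framed presheaf of spectra $G$ on $\Sm_{k(s)}$:
\begin{itemize}
\item[(1)] $\Lrep_\nis G$ is $\A^1$-invariant;
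\item[(2)] $G((X^h_x)_s)\to(\Lrep_\nis G)((X^h_x)_s)$ is an equivalence for all $X\in\Sm_S$ and $x\in X$.
\end{itemize}
(In \cite[\S1.6]{D1} the presheaf is printed as one over $S$. The results quoted there show that the residue field is meant.) We use the conditions only for presheaves of abelian groups. Condition (1) is the strict homotopy invariance theorem, proved for all fields in \cite{D2}. Condition (2) holds if $\dim S\leqslant1$ \cite[\S8]{DKO}.

\subsection{Earlier proofs and what is new here.}
The proofs in \cite{D1} and \cite{DKO} rest on a refined localisation theorem for the $\tf$-topology, in the line of \cite{MV,Hoy}; see also \cite{DS}. They introduce a category $\Sm_{S,Z}$ of henselian schemes, identify its $\A^1$-homotopy theory with that of $\Sm_Z$, and track the various localisations through the functors of the resulting recollement. In \cite{D1} this also takes a comparison of several models of framed correspondences, and the compatibility of the $\tf$-localisation with transfers.

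Two observations remove these steps.
\begin{itemize}
\item A framed presheaf can be taken apart \emph{before} it is localised. Up to $(\A^1,\tf)$-equivalence, it is built by colimits and extensions from $\A^1$-invariant framed presheaves that invert the \'etale neighbourhoods of a single fibre. Such presheaves are automatically $\tf$-local.
\item Inverting a class of morphisms, unlike $\tf$-descent, is inherited by the homotopy presheaves. So only presheaves of \emph{abelian groups} have to be moved to the fibre. This takes one lift and one homotopy, with no higher coherences.
\end{itemize}

Several ingredients are not ours. Cutting the base into open and closed parts, and henselising along the closed part, come from \cite{DKO,D1}. Lemmas \ref{lm:sigma} and \ref{lm:lift} are known, see \cite{GP2}, \cite[Lemma A.11]{DKO} and \cite[\S2.1]{EHKSY}. Proposition \ref{prop:fibre} is an abelian counterpart of the equivalence for $\Sm_{S,Z}$ mentioned above. The argument for Lemma \ref{lm:field} is the standard one, used in \cite[\S8.2]{D1}. Over a field, the passage to homotopy presheaves appears in \cite[\S5]{BE}. All of these are proved below. Besides (1) and (2), the only theorems on framed presheaves quoted in the proof of Theorem \ref{th:main} are the facts (F1) and (F2) over fields, stated in \S\ref{sect:good}.

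\section{Notation}

The scheme $S$ is noetherian, separated and of finite Krull dimension. The category $\Sm_S$ consists of the smooth separated $S$-schemes of finite type, and subscripts denote base change. Presheaves of spaces and of spectra are taken in the $\infty$-categorical sense, and an abelian presheaf is identified with its Eilenberg--Mac\,Lane presheaf. Presheaves are extended to essentially smooth schemes by filtered colimits.

\begin{definition}
Let $Z$ be a closed subset or a point of $S$, with its reduced structure. A \emph{$Z$-neighbourhood} of $X\in\Sm_S$ is an affine \'etale morphism $X'\to X$ with $X'_Z\cong X_Z$. For closed $Z$, its pullback square along $X_{S-Z}\to X$ is a \emph{$\tf$-square}. A presheaf is \emph{$\tf$-local} if it is trivial on $\emptyset$ and takes $\tf$-squares to pullback squares.
\end{definition}

This is the usual description of descent for the cd-structure defining the $\tf$-topology \cite[\S3]{DKO}. The $Z$-neighbourhoods of $X$ form a cofiltered category. With $\tau\in\{\tf,\nis\}$ we write:

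\medskip
\begin{tabular}{l|l}
$F^V$ & $X\mapsto F(X\times V)$;\\
$\Omega_{\Gm}F$, $\Omega_TF$ & $\fib(F^{\Gm}\to F^{\{1\}})$, $\fib(F^{\A^1}\to F^{\Gm})$;\\
$F_{S-Z}$, $\Gamma_ZF$ & $X\mapsto F(X_{S-Z})$, $\fib(F\to F_{S-Z})$, for closed $Z\subset S$;\\
$s_*G$ & $X\mapsto G(X_s)$, for $s\in S$ and $G$ on $\Sm_{k(s)}$;\\
$\Lrep_{\A^1}F$ & $X\mapsto|F(X\times\Delta^\bullet)|$;\\
$\Lrep_\nis$, $\Lrep_{\A^1,\tau}$ & reflections onto Nisnevich local, resp.\ $\A^1$-invariant $\tau$-local presheaves;\\
$\Lrep_{\tau\smot}$ & reflection onto $\Omega$-spectra with $\A^1$-invariant $\tau$-local terms.
\end{tabular}
\medskip

A presheaf of spectra $F$ is \emph{supported on $Z$} if $F_{S-Z}=0$.

We use the following standard facts \cite[\S3.1]{MV}. Nisnevich descent is excision for Nisnevich squares. Nisnevich local equivalences are detected on the schemes $X^h_x$. The Nisnevich cohomological dimension is at most the Krull dimension. Since all our locality conditions are given by finite limits, the endofunctors $\Lrep_\nis$ and $\Lrep_{\A^1,\tau}$ of presheaves of spectra commute with colimits. The functors $(-)^V$ preserve local objects.

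\section{Framed correspondences and framed presheaves.}

\begin{definition}[Voevodsky]
Let $P$ be a noetherian $S$-scheme and $Y\in\Sm_S$. An element of $\Fr_n(P,Y)$ is given by an \'etale morphism $W\to\A^n_P$ and an $S$-morphism $(\varphi,g)\colon W\to\A^n\times Y$, such that the \emph{support} $C=\varphi^{-1}(0)$ is finite over $P$ and $C\to\A^n_P$ is a closed immersion. Replacing $W$ by an \'etale neighbourhood of $C$ does not change the element.
\end{definition}

The support is a relative complete intersection, so it is flat over $P$. The functor $\Fr_n(-,Y)$ takes cofiltered limits of affine schemes to colimits. If $P$ is affine, then $W$ can be chosen affine. In that case an element is the same as a closed subset $C\subset\A^n_P$ finite over $P$, with a morphism $(\varphi,g)$ on the henselisation of $\A^n_P$ along $C$ such that $\varphi$ has zero set $C$.

The sets $\bigvee_n\Fr_n(X,Y)$ are the morphisms of a category $\Fr_*(S)$ containing $\Sm_S$ \cite[\S2]{GP2}. Let $\sigma_X\in\Fr_1(X,X)$ be given by the identity of $\A^1_X$. From now on a \emph{framed presheaf} is a presheaf on $\Fr_*(S)$ that is radditive (it takes finite disjoint unions to products) and quasi-stable (it inverts every $\sigma_X$). In a spectrum of framed presheaves, the structure maps respect the transfers. Framed presheaves of spectra are closed under fibres, colimits, $(-)^V$, $(-)_{S-Z}$ and $\Lrep_{\A^1}$.

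If the support of $c\colon X\to Y$ splits into two parts, we write $c=c_1\sqcup c_2$. Then $c$ factors through $Y\sqcup Y$, so $c^*=c_1^*+c_2^*$ on a radditive abelian presheaf. Thus framed abelian presheaves are the quasi-stable additive presheaves on $\ZF_*(S)$, the linearisation of $\Fr_*(S)$ modulo the relations $c_1\sqcup c_2=c_1+c_2$.

\begin{lemma}\label{lm:sigma}
For $c\in\Fr_n(X,Y)$, the correspondences $\sigma_Yc$ and $c\sigma_X$ are $\A^1$-homotopic.
\end{lemma}
\begin{proof}
A matrix $\rho\in\mathrm{SL}_{n+1}$ acts on $\Fr_{n+1}(X,Y)$ by composing both $W\to\A^{n+1}_X$ and $\varphi$ with $\rho$. The matrix $(x_1,\dots,x_n,t)\mapsto((-1)^nt,x_1,\dots,x_n)$ takes $\sigma_Yc$ to $c\sigma_X$. It is a product of elementary matrices over $\mathbb Z$, so a morphism $\A^1\to\mathrm{SL}_{n+1}$ joins it to the identity.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $P$ and $Y$ be affine, and let $D\subset P$ be a closed subscheme.
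\begin{itemize}
\item[(a)] If $(P,D)$ is a henselian pair, then $\Fr_n(P,Y)\to\Fr_n(D,Y)$ is surjective.
\item[(b)] If $D$ is the scheme-theoretic union of closed subschemes $D_1$ and $D_2$, then elements of $\Fr_n(D_i,Y)$, $i=1,2$, that agree on $D_1\cap D_2$ extend to an element of $\Fr_n(D,Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a representative $(W_0,\varphi_0,g_0)$ over $D$ with $W_0$ affine. \'Etale algebras lift along surjections \cite[Tag 04D1]{Stacks}, so $W_0=W_D$ for an affine \'etale $W\to\A^n_P$. A morphism from $W_D$ to a smooth affine scheme extends to an affine \'etale neighbourhood of $W_D$ in $W$ \cite[Tag 07M7]{Stacks}. So we may assume that $(\varphi_0,g_0)$ extends to $(\varphi,g)\colon W\to\A^n\times Y$. Put $C=\varphi^{-1}(0)$.

By Zariski's main theorem, the quasi-finite locus of $C\to P$ is open in a finite $P$-scheme $\overline C$. The subscheme $C_D$ is open and closed in $\overline C_D$. As the pair is henselian, it lifts to an open and closed $C'\subset\overline C$. All closed points of $C'$ lie in $C_D$, so $C'\subset C$. Hence $C=C'\sqcup C''$, with $C'$ finite over $P$ and $C''_D=\emptyset$. By Nakayama's lemma $C'\to\A^n_P$ is a closed immersion, and $(W-C'',\varphi,g)$ is the required lift.

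(b) Let $H$ be the henselisation of $\A^n_D$ along the union of the two supports. Then $H_{D_i}$ is the henselisation of $\A^n_{D_i}$ along the $i$-th support. By flatness $H$ is the scheme-theoretic union of $H_{D_1}$ and $H_{D_2}$, so the two morphisms $H_{D_i}\to\A^n\times Y$ glue.
\end{proof}

\section{Henselisation along a closed subset of the base.}

For a closed $Z\subset S$ and a presheaf of spectra $F$ on $\Sm_S$, put
\[
F^h(X)=\varinjlim F(X'),
\]
where $X'$ runs over the $Z$-neighbourhoods of $X$. The functor $(-)^h$ is exact, and $F^h$ inverts $Z$-neighbourhoods. The natural map $F\to F^h$ becomes an equivalence after applying $(-)^h$. It is itself an equivalence if $F$ inverts $Z$-neighbourhoods.

\begin{lemma}\label{lm:hens}
\textup{(a)} If $F$ is supported on $Z$, then so is $F^h$, and $F\to F^h$ is a $\tf$-local equivalence.

\textup{(b)} If $F$ is framed, then so is $F^h$.
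\end{lemma}
\begin{proof}
(a) The first claim is clear. The fibre $K$ of $F\to F^h$ satisfies $\Gamma_ZK=K$ and $K^h=0$. If $E$ is $\tf$-local, then $\Gamma_ZE$ inverts $Z$-neighbourhoods. So any map $K\to E$ factors through $\Gamma_ZE\simeq(\Gamma_ZE)^h$, and therefore through $K^h=0$.

(b) Let $c\in\Fr_n(X,Y)$ have support $C$, and let $Y'\to Y$ be a $Z$-neighbourhood. Since $Y'\to Y$ is \'etale, to lift $c$ to $Y'$ is to lift $g|_C$, and this remains true after any base change in $X$. So the lifts of $c$ are represented by the Weil restriction of $C\times_YY'$ along the finite flat morphism $C\to X$. Weil restriction preserves affine \'etale morphisms and commutes with base change \cite[\S7.6]{BLR}, so this is a $Z$-neighbourhood of $X$. Applying this to each $Z$-neighbourhood $X'$ of $X$, we get
\[
\varinjlim_{X'}\Fr_n(X',Y')\cong\varinjlim_{X'}\Fr_n(X',Y).
\]
Hence every $c\colon X\to Y$ is covered by a unique morphism $\{X'\}\to\{Y'\}$ of pro-objects of $\Fr_*(S)$. By uniqueness $X\mapsto\{X'\}$ is a functor on $\Fr_*(S)$, and $F^h$ is its composite with $F$. The functor preserves disjoint unions and takes $\sigma_X$ to $\{\sigma_{X'}\}$, so $F^h$ is radditive and quasi-stable.
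\end{proof}

\section{Abelian presheaves on a fibre.}

\begin{proposition}\label{prop:fibre}
Let $s\in S$ and $k=k(s)$. Let $M$ be an $\A^1$-invariant framed abelian presheaf on $\Sm_S$ that inverts $s$-neighbourhoods. Then there is an $\A^1$-invariant framed abelian presheaf $N$ on $\Sm_k$ such that $M\cong s_*N$ on affine schemes.
\end{proposition}
\begin{proof}
In this proof $X,Y,Y_1\in\Sm_S$ are affine. The limit $X^h$ of the $s$-neighbourhoods of $X$ is the henselisation of $X\times_S\Spec\calO_{S,s}$ along $X_s$, and $M(X^h)=M(X)$. By Lemma \ref{lm:lift}(a), any $c\in\Fr_n(X_s,Y_s)$ lifts to some $\tilde c\in\Fr_n(X^h,Y)$. Put
\[
c^*=\tilde c^{\,*}\colon M(Y)\to M(X^h)=M(X).
\]

\emph{The map $c^*$ does not depend on the lift.} Two lifts, together with the constant homotopy of $c$, glue by Lemma \ref{lm:lift}(b) to a correspondence on
\[
D=(X^h\times\{0,1\})\cup(X_s\times\A^1)\subset P=(X\times\A^1)^h.
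\]
The pair $(P,D)$ is henselian because $D\supset X_s\times\A^1$. So the correspondence extends to $P$. Since $M(P)=M(X\times\A^1)$ and $M$ is $\A^1$-invariant, the two lifts induce the same map.

\emph{It is additive and functorial.} A splitting $c=c_1\sqcup c_2$ lifts to $\tilde c$, whose support is finite over $X^h$; so $c^*=c_1^*+c_2^*$. Given $d\colon Y_s\to(Y_1)_s$, lift it to $\tilde d\colon Y'\to Y_1$ on an $s$-neighbourhood $Y'$ of $Y$. Then lift $c\colon X_s\to Y_s=Y'_s$ to $\tilde c\colon X^h\to Y'$. The composite $\tilde d\tilde c$ lifts $dc$, so $(dc)^*=c^*d^*$.

Thus $M$ is an additive presheaf on the category $\mathcal A$ whose objects are the affine $X\in\Sm_S$ and whose morphism groups are $\ZF_*(X_s,Y_s)$. For $B\in\Sm_k$, let
\[
N(B)=\Hom\bigl(\ZF_*((-)_s,B),M\bigr)
\]
be the group of morphisms of presheaves on $\mathcal A$. Then $N$ is an additive presheaf on $\ZF_*(k)$, and $N(X_s)=M(X)$ by the Yoneda lemma.

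As $M$ is $\A^1$-invariant, any $a\in N(B)$ takes equal values on homotopic correspondences $X_s\to B$. So homotopic morphisms induce the same map on $N$, and $N$ is $\A^1$-invariant. By Lemma \ref{lm:sigma}, the maps $\sigma_X^*$ form an automorphism of $M$ on $\mathcal A$, and
\[
(\sigma_B^*a)(c)=a(\sigma_Bc)=a(c\sigma_{X_s})=\sigma_X^*(a(c)).
\]
So $\sigma_B^*$ is composition with this automorphism, and $N$ is quasi-stable.
\end{proof}

\section{Computing the stable motivic localisation.}

In this section $S$ satisfies conditions (1) and (2).

\subsection{Good presheaves.}\label{sect:good}

\begin{definition}
A presheaf of spectra $F$ on $\Sm_S$ or $\Sm_{k(s)}$ is \emph{good} if $\Lrep_\nis(F^V)\to(\Lrep_\nis F)^V$ is an equivalence for all $V=\A^a\times\Gm^b$, $a,b\geqslant0$.
\end{definition}

Both sides are exact in $F$ and commute with colimits. So good presheaves are closed under colimits and extensions.

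We quote two facts about a framed abelian presheaf $N$ over a field $k$.
\begin{itemize}
\item[(F1)] The presheaves $H^i_\nis(-,N_\nis)$ are framed, compatibly with $N\to N_\nis$. See \cite{Voe} and \cite[\S\S16--17]{GP1}; the construction works over any field.
\item[(F2)] If $N$ is $\A^1$-invariant, and $U$ is a local scheme of a smooth $k$-scheme or a non-empty open subscheme of $\A^1_k$, then $N(U)\to N(k(U))$ is injective. See \cite[Theorem 3.15(1),(3)]{GP1}, and \cite[Theorems 3.1, 3.2]{DK} for finite fields.
\end{itemize}

\begin{lemma}\label{lm:field}
Let $N$ be an $\A^1$-invariant framed abelian presheaf on $\Sm_{k(s)}$. Then $N$ and $s_*N$ are good.
\end{lemma}
\begin{proof}
Every $N^V$ satisfies the same hypotheses as $N$. So for the first claim it is enough to treat $V=\A^1$, which is condition (1), and $V=\Gm$. Let $Q$ be a homotopy presheaf of $\cofib(N\to\Lrep_\nis N)$. It is framed by (F1) and $\A^1$-invariant by (1), and $Q_\nis=0$. Let $U$ be a local scheme of a smooth $k(s)$-scheme, with function field $K$. Applying (F2) to $Q^{\Gm}$, and then to $Q$ over $K$, we get
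\[
Q(U\times\Gm)\hookrightarrow Q(\mathbb G_{m,K})\hookrightarrow Q(K(t))=0.
\]
Hence $N^{\Gm}\to(\Lrep_\nis N)^{\Gm}$ is a Nisnevich local equivalence, and $N$ is good.

The presheaf $s_*\Lrep_\nis N$ is Nisnevich local, so condition (2) says that $\Lrep_\nis s_*N\simeq s_*\Lrep_\nis N$. The same holds for $N^V$, and $s_*$ commutes with $(-)^V$. Therefore
\[
\Lrep_\nis((s_*N)^V)\simeq s_*\Lrep_\nis(N^V)\simeq(s_*\Lrep_\nis N)^V\simeq(\Lrep_\nis s_*N)^V.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:point}
Let $F$ be an $\A^1$-invariant framed presheaf of spectra on $\Sm_S$ that inverts $s$-neighbourhoods for some $s\in S$. Then $F$ is $\tf$-local and good.
\end{lemma}
\begin{proof}
Consider the $\tf$-square of a $Z$-neighbourhood $X'\to X$. If $s\in Z$, then $X'\to X$ and $X'_{S-Z}\to X_{S-Z}$ are $s$-neighbourhoods. If $s\notin Z$, choose an affine open $S_0\subset S-Z$ containing $s$. Then $X_{S_0}$ is an $s$-neighbourhood of both $X$ and $X_{S-Z}$, so $F$ inverts $X_{S-Z}\to X$, and likewise $X'_{S-Z}\to X'$. In both cases $F$ inverts two parallel sides of the square. Hence $F$ is $\tf$-local.

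A presheaf $E$ is good if and only if $E(U\times V)\simeq(\Lrep_\nis E)(U\times V)$ for all $U=X^h_x$ and all $V$ as above. For an abelian presheaf $M$ this means
\[
H^0_\nis(U\times V,M_\nis)=M(U\times V),\qquad H^p_\nis(U\times V,M_\nis)=0\quad(p>0),
\]
which involves only the values of $M$ on affine schemes. By Proposition \ref{prop:fibre} and Lemma \ref{lm:field}, it holds for every $M=\pi_qF$. So the strongly convergent spectral sequence
\[
H^p_\nis(U\times V,(\pi_qF)_\nis)\Longrightarrow\pi_{q-p}(\Lrep_\nis F)(U\times V)
\]
collapses and shows that $F$ is good.
\end{proof}

\subsection{D\'evissage.}

\begin{theorem}\label{th:good}
For every framed presheaf of spectra $F$ on $\Sm_S$, the presheaf $\Lrep_{\A^1,\tf}F$ is good.
\end{theorem}
\begin{proof}
We use noetherian induction on a closed subset $Z\subset S$ on which $F$ is supported. If $Z=\emptyset$, then $F=0$. Otherwise, Lemma \ref{lm:hens} lets us replace $F$ by $\Lrep_{\A^1}(F^h)$. So we may assume that $F$ is $\A^1$-invariant and inverts $Z$-neighbourhoods.

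Let $s$ be a generic point of $Z$, and let $Z'$ run over the closed subsets of $Z$ not containing $s$. There is a cofibre sequence
\[
\varinjlim_{Z'}\Gamma_{Z'}F\longrightarrow F\longrightarrow F'=\varinjlim_{Z'}F_{S-Z'}.
\]
Each $\Gamma_{Z'}F$ is framed and supported on $Z'\subsetneq Z$. By induction, $\Lrep_{\A^1,\tf}$ takes the left term to a good presheaf.

The presheaf $F'$ is framed and $\A^1$-invariant. Since $s$ is generic in $Z$, an $s$-neighbourhood is an isomorphism over $Z-Z'$ for all large $Z'$. Its restriction over $S-Z'$ is then a $Z$-neighbourhood. Hence $F'$ inverts $s$-neighbourhoods, and $\Lrep_{\A^1,\tf}F'=F'$ is good by Lemma \ref{lm:point}. So $\Lrep_{\A^1,\tf}F$ is an extension of good presheaves.
\end{proof}

\subsection{Bi-spectra and $T$-spectra.}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\calF$ be a bi-spectrum. Stabilising scheme-wise in the $S^1$-direction, we view it as a sequence of framed presheaves of spectra $F_j$ with maps $F_j\to\Omega_{\Gm}F_{j+1}$. The functor $\Omega_{\Gm}$ preserves local objects and filtered colimits. So the stable localisations are given by the usual formula \cite[\S4]{Hov}:
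\begin{equation}\label{eq:smot}
(\Lrep_{\tau\smot}\calF)_j=\varinjlim_l\Omega^l_{\Gm}\Lrep_{\A^1,\tau}F_{j+l}.
\end{equation}
By Theorem \ref{th:good}, $E_j=\Lrep_{\A^1,\tf}F_j$ is good. The case $V=\A^1$ shows that $\Lrep_\nis E_j$ is $\A^1$-invariant, so it equals $\Lrep_{\A^1,\nis}F_j$. The cases $V=\Gm^b$ show that $\Lrep_\nis\Omega^l_{\Gm}E_j\simeq\Omega^l_{\Gm}\Lrep_\nis E_j$. Hence
\[
\Lrep_\nis\varinjlim_l\Omega^l_{\Gm}E_{j+l}\simeq
\varinjlim_l\Omega^l_{\Gm}\Lrep_\nis E_{j+l}\simeq
\varinjlim_l\Omega^l_{\Gm}\Lrep_{\A^1,\nis}F_{j+l}.
\]
Sheafification is left exact, so on presheaves of spectra it is computed level-wise. This proves the theorem for bi-spectra.

Now let $\calF=(F_n)$ be a $T$-spectrum. Apply $\Lrep_{\A^1}$ level-wise, and then replace $F_n$ by $\varinjlim_l\Omega^l_TF_{n+l}$. This changes neither stable localisation, and makes $\calF$ an $\Omega_T$-spectrum of $\A^1$-invariant framed presheaves. On $\A^1$-invariant presheaves $\Omega_T\simeq\Omega_{S^1}\Omega_{\Gm}$. Since the diagonal is cofinal in $\mathbb N^2$, taking the diagonal is an equivalence from $\A^1$-invariant $\Omega$-bi-spectra to $\A^1$-invariant $\Omega_T$-spectra, with or without transfers. Its inverse takes $\calF$ to the bi-spectrum with framed terms $\Omega_{S^1}^{n-i}\Omega_{\Gm}^{n-j}F_n$, $n\geqslant i,j$. The equivalence matches the $\tau$-local objects, so it commutes with $\Lrep_{\tau\smot}$. The claim thus follows from the case of bi-spectra.
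\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:cat} and \ref{cor:loops}]
There is a functor $\Fr_*(S)\to\Corr^\fr(S)$ under $\Sm_S$ that inverts each $\sigma_X$ \cite[\S3.4]{EHKSY}. So Theorem \ref{th:main} applies to bi-spectra of radditive presheaves on $\Corr^\fr(S)$. On such presheaves, forgetting transfers commutes with the Nisnevich and motivic localisations \cite[\S3.2]{EHKSY}. It induces an equivalence $\SH^\fr_{\A^1,\nis}(S)\simeq\SH(S)$ \cite[Theorem 18]{Hoy}.

For $\calF\in\SH^\fr_{\A^1,\tf}(S)$, Theorem \ref{th:main} says that $\Lrep_\nis\calF$ already lies in $\SH^\fr_{\A^1,\nis}(S)$. This gives Corollary \ref{cor:cat}. Under the equivalence above, $\Sigma^\infty_{\PP^1}Y_+$ is the stable motivic localisation of the bi-spectrum with $F_l=h^\fr(Y_+\wedge\Gm^{\wedge l})^{\mathrm{gp}}$. Theorem \ref{th:main} and \eqref{eq:smot} then give Corollary \ref{cor:loops}.
\end{proof}

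\begin{thebibliography}{99}

\bibitem{BE} T. Bachmann and E. Elmanto, Notes on motivic infinite loop space theory, arXiv:1912.06530.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, N\'eron models, Springer, 1990.

\bibitem{D1} A. Druzhinin, Stable motivic trivial fibre decomposition and framed motives over integers, arXiv:2112.07565.

\bibitem{D2} A. Druzhinin, Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes, arXiv:2108.01006.

\bibitem{DKO} A. Druzhinin, H. Kolderup and P. A. {\O}stv{\ae}r, The trivial fiber topology and framed motives over the integers, arXiv:2012.07365. (Numbering as quoted in \cite{D1}.)

\bibitem{DK} A. Druzhinin and J. I. Kylling, Framed correspondences and the zeroth stable motivic homotopy group in odd characteristic, arXiv:1809.03238.

\bibitem{DS} A. Druzhinin and V. Sosnilo, Zariski-local framed $\A^1$-homotopy theory, arXiv:2108.08257.

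\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, Motivic infinite loop spaces, Camb. J. Math. 9 (2021), arXiv:1711.05248.

\bibitem{GP1} G. Garkusha and I. Panin, Homotopy invariant presheaves with framed transfers, Camb. J. Math. 8 (2020). (Theorem 3.15 is Theorem 2.15 in arXiv:1504.00884.)

\bibitem{GP2} G. Garkusha and I. Panin, Framed motives of algebraic varieties (after V. Voevodsky), J. Amer. Math. Soc. 34 (2021), arXiv:1409.4372.

\bibitem{Hov} M. Hovey, Spectra and symmetric spectra in general model categories, J. Pure Appl. Algebra 165 (2001).

\bibitem{Hoy} M. Hoyois, The localization theorem for framed motivic spaces, Compos. Math. 157 (2021), arXiv:1807.04253.

\bibitem{MV} F. Morel and V. Voevodsky, $\A^1$-homotopy theory of schemes, Publ. Math. IH\'ES 90 (1999).

\bibitem{Stacks} The Stacks Project Authors, The Stacks project, \url{https://stacks.math.columbia.edu}.

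\bibitem{Voe} V. Voevodsky, Notes on framed correspondences, unpublished, 2001.

\end{thebibliography}

\end{document}
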